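# Isomorphisms of pattern classes from two levels or from an up-set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert, Atkinson and Claesson proved that every order isomorphism between permutation pattern classes is, up to symmetry, a restriction of one of six maps. We obtain the same conclusion from much less information. If two classes are each closed under adding an entry in some corner, an isomorphism between two consecutive levels suffices. If they are sum-closed or skew-closed and not monotone, an isomorphism between arbitrary nonempty up-sets suffices. In particular, the poset $S_n\cup S_{n+1}$ has exactly eight automorphisms for $n\ge4$, and a permutation is determined up to symmetry by the abstract poset of permutations containing it.

## 1. Introduction

Let $S$ be the set of finite permutations, including the empty one, ordered by pattern containment. A *class* is a down-set of $S$. The eight *symmetries* are the automorphisms generated by reverse, complement and inverse. We write $\oplus$ and $\ominus$ for sum and skew sum, and $\iota_k$ and $\delta_k$ for the increasing and decreasing permutations of length $k$.

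### Known results

Smith [5] proved that a permutation of length at least five is determined by the set of permutations it covers, and that the symmetries are the only automorphisms of $S$. Albert, Atkinson and Claesson extended this to all classes.

**Theorem A** [1]. *After composing with symmetries on both sides, every isomorphism between classes is a restriction of one of six explicit automorphisms $f^{(i)}$ of classes $A^{(i)}$.*

We use the following details from [1].

- $f^{(1)}$ is the identity of $S$.
- $A^{(2)}$ is generated under $\oplus$ and $\ominus$ by $1$, $2413$, $3142$, $24153$, $31524$, $35142$ and $42513$. The map $f^{(2)}$ exchanges intervals $2413$ and $3142$.
- $A^{(3)}$ and $A^{(4)}$ omit both $2143$ and $3412$. The classes $A^{(5)}$ and $A^{(6)}$ omit both $1324$ and $4231$.

To our knowledge Theorem A has not since been strengthened. Later work on reconstruction, such as [3], recovers a permutation from known patterns, whereas here only an abstract poset is given.

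### New results

The proof of Theorem A starts from the bottom of the poset, since an isomorphism is determined by its values on the patterns of $2413$ and $3142$. We show that the classification survives when the bottom is removed.

Say that an isomorphism between two sets of permutations *extends* if it is the restriction of an isomorphism between the classes they generate. Let $A_n$ be the set of members of $A$ of length $n$, and let $A_{[n,m]}=\bigcup_{n\le k\le m}A_k$.

A class $A$ has a *free corner up to length $k$* if one of the operations
$$\pi\mapsto1\oplus\pi,\qquad \pi\mapsto\pi\oplus1,\qquad \pi\mapsto1\ominus\pi,\qquad \pi\mapsto\pi\ominus1$$
maps all members of $A$ of length less than $k$ into $A$. Equivalently, some corner of the diagram is occupied by no basis element of length at most $k$.

**Theorem 1.** *Let $1\le n<m\le\infty$, and let $A,B$ be classes. Suppose that*

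*(a) each of $A$ and $B$ has a free corner up to length $n+1$; or*

*(b) $A$ is an infinite sum-closed or skew-closed class, and $B$ is arbitrary.*

*Then every isomorphism $A_{[n,m]}\to B_{[n,m]}$ extends. Hence, up to symmetry, it is a restriction of one of $f^{(1)},\dots,f^{(6)}$.*

For $n=1$, hypothesis (a) holds for all classes containing a permutation of length two. Thus Theorem A is the case $n=1$, $m=\infty$. Our extension proofs do not use Theorem A, which supplies the final list.

**Theorem 2.** *Let each of $A,B$ be sum-closed or skew-closed, with $12,21\in A$. Let $U\subseteq A$ and $V\subseteq B$ be nonempty up-sets of these classes. Then every isomorphism $U\to V$ extends to an isomorphism $A\to B$.*

Here the isomorphism is not assumed to preserve length, and $A\setminus U$ may be infinite.

**Corollary 3.** *Let $A$ be $S$ or $\mathrm{Av}(\beta)$ with $|\beta|\ge3$. Each of the following is the restriction of a symmetry:*

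1. *any isomorphism $A_{[n,m]}\to B_{[n,m]}$, where $4\le n<m\le\infty$ and $B$ is any class;*
2. *any isomorphism from a nonempty up-set of $A$ onto an up-set of a sum-closed or skew-closed class;*
3. *any isomorphism from a nonempty up-set of $S$ onto an order-convex subset of $S$.*

Thus $S_n\cup S_{n+1}$ has exactly eight automorphisms for $n\ge4$. This fails for $n=3$, where $2413$ and $3142$ can be exchanged. Also, $\{\pi:\pi\ge\sigma\}\cong\{\pi:\pi\ge\tau\}$ if and only if $\sigma$ and $\tau$ are related by a symmetry.

Section 6 shows that the hypotheses of the two theorems cannot simply be dropped.

## 2. Preliminaries

Let $\Delta\pi$ be the set of permutations covered by $\pi$. A length-preserving injection $F$ on a class that satisfies $F(\Delta\pi)=\Delta F(\pi)$ is an isomorphism onto a class.

A *run* is a maximal monotone sequence of entries that are consecutive in both position and value. The runs partition the entries. We use three facts.

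**(R1)** Deleting either of two entries gives the same permutation if and only if they lie in the same run ([2]; [4, Lemma 3.2]). So $|\Delta\pi|$ is the number of runs of $\pi$.

**(R2)** If $\sigma\le\pi$, then $\sigma$ has at most as many runs as $\pi$. If the numbers are equal, then $\pi$ is obtained by lengthening runs of $\sigma$, where a singleton run may be lengthened in either direction. Indeed, what remains of a run after deletions lies within a single run.

**(C)** If $\sigma\oplus\gamma\le\pi\oplus\gamma$, then $\sigma\le\pi$, and likewise on the left. Indeed, if the copy of $\sigma$ used an entry of the final $\gamma$, fewer than $|\gamma|$ entries would remain to its right.

Write $\pi=\iota_a\oplus\rho$, where $\rho$ is empty or does not begin with $1$. The *depth* of $\pi$ is $d(\pi)=\max(1,|\rho|)$. For $1\le k\le|\pi|$, we have $d(\pi)\le k$ exactly when $\pi=\iota_{|\pi|-k}\oplus\sigma$ for some $\sigma$.

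**Lemma 4.** *If $\sigma\in\Delta\tau$, then $d(\sigma)\le d(\tau)$, with equality if and only if $\tau=1\oplus\sigma$. If $d(\tau)\ge2$, then some member of $\Delta\tau$ has depth $d(\tau)-1$.*

*Proof.* Write $\tau=\iota_a\oplus\rho$ as above. Deleting from $\iota_a$ preserves the depth, and deleting from $\rho$ lowers it. It drops by exactly one if $\rho=21$, or if the deleted entry of $\rho$ is neither its first nor its least. ∎

## 3. Proof of Theorem 1

An isomorphism $A_{[n,m]}\to B_{[n,m]}$ preserves height and hence length. An extension of its restriction to the lowest two levels combines with it to give a bijection commuting with $\Delta$. So we may assume $m=n+1$.

Call a class *padded* if it contains $1\oplus\pi$ for each of its members $\pi$ of length at most $n$. Applying symmetries, we may assume that $A$ and $B$ are padded in case (a), and that $A$ is sum-closed, hence padded, in case (b).

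Let $f$ be the isomorphism. By (R1) it preserves the number of runs at length $n+1$. In particular, $f(\iota_{n+1})$ and $f(\iota_n)$ are monotone. This settles the case $21\notin A$, so assume $21\in A$. In case (a), counting elements then gives $21\in B$.

### 3.1 The cases $n\le3$

For $n\le2$, extend $f$ by the identity on lengths below $n$.

Let $n=3$. It suffices to show that $x\in A_3$ is monotone exactly when $f(x)$ is. For then, after reversal if necessary, $f$ extends by the identity on lengths at most two. Note that no permutation of length four contains both $123$ and $321$.

In case (a), both $f(123)$ and $f^{-1}(123)$ are monotone. Up to exchanging $A$ and $B$, the only possible failure is that $x=f(321)$ is not monotone. Then $f^{-1}(123)=123$. As $1\oplus x$ covers both $x$ and $123$, its preimage covers $321$ and $123$, which is impossible.

In case (b), we may assume $f(123)=123$. If $x\in A_3$ is not monotone, then $1\oplus x$ covers $x$ and $123$, so $f(x)$ is not monotone. Suppose $321\in A$ and $f(321)$ is not monotone. Then $f(1432)$ and $f(3214)$ have two runs each and avoid $123$ and $321$, so they are $2143$ and $3412$ in some order. These have no common lower cover, yet both must cover $f(321)$, a contradiction.

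### 3.2 Propagating along the corner

From now on $n\ge4$. In Lemmas 5–7, $A$ is padded and contains $21$, $C$ is an arbitrary class, and $f:A_{[n,n+1]}\to C_{[n,n+1]}$ is an isomorphism. For $\pi\in A_n$, consider the condition
$$f(1\oplus\pi)=1\oplus f(\pi)\quad\text{and}\quad d(f(\pi))=d(\pi).\tag{$*$}$$

**Lemma 5.** *If $(*)$ holds for all $\pi\in A_n$, then $f$ extends.*

*Proof.* For $\pi\in A_k$ with $1\le k\le n$, the permutation $f(\iota_{n-k}\oplus\pi)$ has depth at most $k$. So we can define $F(\pi)$ by
$$f(\iota_{n-k}\oplus\pi)=\iota_{n-k}\oplus F(\pi).$$
Let $F$ fix the empty permutation and equal $f$ on $A_{n+1}$. Then $F$ is a length-preserving injection that agrees with $f$ on both levels.

It remains to check $F(\Delta\pi)=\Delta F(\pi)$ when $2\le k=|\pi|\le n$. Put $j=n+1-k$. By (C), $\iota_j\oplus\Delta\pi$ is the set of members of $\Delta(\iota_j\oplus\pi)$ of depth at most $k-1$. By $(*)$, $f$ maps this set onto the set of members of $\Delta(\iota_j\oplus F(\pi))$ of depth at most $k-1$. Hence $\iota_j\oplus F(\Delta\pi)=\iota_j\oplus\Delta F(\pi)$. ∎

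Put $\alpha=\iota_{n-1}\oplus21\in A_{n+1}$.

**Lemma 6.** *Suppose $f(\alpha)=\alpha$. Then $(*)$ holds for every $\pi\in A_n\setminus\{\delta_n\}$. If $\delta_n\in A$ and $(*)$ fails for it, then*
$$f(\delta_n)=21\oplus\delta_{n-2},\qquad f(1\oplus\delta_n)=21\oplus\delta_{n-1}.\tag{E}$$

*Proof.* We have $\Delta\alpha=\{\iota_n,\ \iota_{n-2}\oplus21\}$. Since $f(\iota_n)$ and $f(\iota_{n+1})$ are monotone, $f$ fixes both members of $\Delta\alpha$ and also $\iota_{n+1}$. This proves $(*)$ for depths one and two.

Let $d(\pi)=r$ with $3\le r\le n$, and assume $(*)$ for smaller depths. Put $\tau=f(1\oplus\pi)$. Lemma 4 and the induction hypothesis give:

> (†) Every member of $\Delta\tau$ other than $f(\pi)$ has depth at most $r-1$. One of them is $f(\sigma)$ for some $\sigma$ with $d(\sigma)=d(f(\sigma))=r-1$.

If $d(\tau)=r-1$, then $\tau=1\oplus f(\sigma)=f(1\oplus\sigma)$, contradicting injectivity. Hence $d(\tau)\ge r$.

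Suppose $\tau=1\oplus\tau'$. Then $d(\tau')=d(\tau)\ge r$, so $\tau'=f(\pi)$. Another member of $\Delta\tau$ has depth $d(\tau)-1$, so (†) gives $d(\tau)=r$. Thus $(*)$ holds.

Suppose instead that the first and least entries of $\tau$ are different. Deleting any of the other $n-1$ entries gives a permutation of depth $n$, which must be $f(\pi)$. By (R1) these entries lie in one run. The first and least entries cannot be interior to a run, so the other entries form an interval with pattern $\mu\in\{\iota_{n-1},\delta_{n-1}\}$. The possibilities are:

| $\tau$ | results of deleting the first or least entry |
|---|---|
| $21\oplus\mu$ | $1\oplus\mu$ |
| $(1\oplus\mu)\ominus1$ | $1\oplus\mu,\ \ \mu\ominus1$ |
| $1\ominus(1\oplus\mu)$ | $1\oplus\mu,\ \ 1\ominus\mu$ |
| $1\ominus\mu\ominus1$ | $1\ominus\mu,\ \ \mu\ominus1$ |

By (†), some lower cover has depth $r-1$, which lies between $2$ and $n-1$. It can only be $1\oplus\mu$, with $\mu=\delta_{n-1}$ and $r=n$. This excludes the last row. In the two middle rows, $\delta_n$ would be a second lower cover of depth $n$, contrary to (†).

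So $\tau=21\oplus\delta_{n-1}$ and $f(\pi)=21\oplus\delta_{n-2}$. Now $1\oplus\pi$ has two runs, and $\pi$ does not begin with $1$ because $r=n$. Hence $\pi=\delta_n$. This exception occurs only at the greatest depth, so it does not interrupt the induction. ∎

### 3.3 The other possible image of $\alpha$

The permutations with two runs that cover $\iota_n$ are
$$\iota_{n-1}\oplus21,\qquad21\oplus\iota_{n-1},\qquad1\ominus\iota_n,\qquad\iota_n\ominus1.$$
Since $f(\alpha)$ has two runs and covers a monotone permutation, it is a symmetric image of either $\alpha$ or $1\ominus\iota_n$. Call $f$ *straight* in the first case and *bent* in the second. If $f$ is bent, then
$$f(\alpha)\in\{1\ominus\iota_n,\ \ \iota_n\ominus1,\ \ 1\oplus\delta_n,\ \ \delta_n\oplus1\}.\tag{1}$$

**Lemma 7.** *If $f$ is bent, then $A$ omits at least one of $213,231,312$, and it omits all of $2143,3412,4231,4213,3241$.*

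*Proof.* We may assume $f(\alpha)=1\ominus\iota_n$. Put
$$T=1\ominus\iota_{n-1},\qquad T'=1\ominus\iota_{n-2},\qquad P=1\oplus T',\qquad Q=T'\oplus1.$$
Then $f(\iota_n)=\iota_n$ and $f(\iota_{n-2}\oplus21)=T$.

Let $x\in\{213,231,312\}\cap A$. The lower covers of $\iota_{n-2}\oplus x$ are $\iota_n$, $\iota_{n-2}\oplus21$ and $\iota_{n-3}\oplus x$. So its image covers $\iota_n$ and $T$, and differs from $1\ominus\iota_n$. Every upper cover of $\iota_n$ has the form $\iota_a\oplus(1\ominus\iota_b)\oplus\iota_c$ or $\iota_a\oplus(\iota_b\ominus1)\oplus\iota_c$. Therefore
$$f(\iota_{n-2}\oplus x)\in\{1\oplus T,\ T\oplus1\},\qquad f(\iota_{n-3}\oplus x)\in\{P,Q\}.\tag{2}$$
In particular, there are at most two such $x$.

Suppose $A$ contains one of the five listed permutations $\rho$ of length four, and put $z=f(\iota_{n-3}\oplus\rho)$. Then $z$ has at most four runs. Since $\rho$ avoids $123$, $z$ does not cover $\iota_n$.

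If $\rho=2143$, then $z$ has three runs, and it covers $T$ and one of $P,Q$. Both $P$ and $Q$ have three runs, so (R2) shows that $z$ is sum-decomposable. As $T$ is sum-indecomposable, $z$ is $1\oplus T$ or $T\oplus1$. Both cover $\iota_n$, a contradiction.

Each of the other four choices of $\rho$ contains two of $213,231,312$, so $z$ covers both $P$ and $Q$. Choose entries $u,v$ of $z$ whose deletions give $P$ and $Q$ respectively. Deleting both gives a member of $\Delta P\cap\Delta Q=\{T',\iota_{n-1}\}$.

- If it is $T'$, then $v$ is the first entry of $P$ and $u$ is the last entry of $Q$. So $z=1\oplus T'\oplus1$, which covers $\iota_n$.
- If it is $\iota_{n-1}$, then $v$ is the second entry of $P$ and $u$ is the first entry of $Q$. So $z=(n-1,\,1,\,n+1,\,2,\dots,n-2,\,n)$, which has five runs.

Both are contradictions. ∎

We next describe the classes allowed by Lemma 7. Let $G=\mathrm{Av}(213,231)$, let $G^{-1}=\mathrm{Av}(213,312)$ be its inverse, and put
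$$W_1=G\cup G^{-1},\qquad W_2=\{\gamma\oplus\iota_j:\gamma\in G,\ j\ge0\}.$$
Both classes omit $2143$ and $3412$. Moreover, $W_1$ omits $213$ and $W_2$ omits $231$.

**Lemma 8.** *A class satisfying the conclusion of Lemma 7 lies in $W_1$, $W_2$ or $W_2^{-1}$.*

*Proof.* Suppose the class omits $213$ but does not lie in $W_1$. Take a shortest member $\pi$ containing both $231$ and $312$. Splitting at the least entry gives $\pi=\sigma\ominus(1\oplus\tau)$, and $\sigma$ is nonempty by minimality. Since $\pi$ avoids $3412$, one of $\sigma$ and $1\oplus\tau$ is decreasing. So either $\pi=1\ominus\pi'$ with $231\le\pi'$, or $\pi=\pi'\ominus1$ with $312\le\pi'$. Either way $\pi$ contains $4231$, a contradiction.

Suppose the class omits $231$. Each member avoids $2143$, so it has at most one sum component of length greater than one. That component avoids $231$, so it has the form $1\ominus\pi'$. It avoids $4213$, so $\pi'\in G$. Hence the member lies in $W_2$. The case of $312$ follows by taking inverses. ∎

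We now use the word reversal of [1], called there the exotic map. Each nonempty member of $G$ is uniquely $w_1(w_2(\cdots w_k(1)))$ for a word $w$ in the operations $a:\pi\mapsto1\oplus\pi$ and $b:\pi\mapsto1\ominus\pi$. Deleting an entry corresponds to deleting a letter, so containment is the subword order. For example,
$$a^{n-1}b=\alpha,\quad b^{n-1}a=\delta_{n-1}\ominus12,\quad ba^{n-1}=1\ominus\iota_n,\quad ab^{n-1}=1\oplus\delta_n.$$

- Define $\xi_1$ on $G$ by reversing the word and exchanging $a$ and $b$. On $G^{-1}$ put $\xi_1(\pi)=\xi_1(\pi^{-1})^{-1}$. The nonempty members of $G\cap G^{-1}$ are the involutions $a^ib^j$, and both definitions send $a^ib^j$ to $a^jb^i$. So $\xi_1$ is an automorphism of $W_1$.
- Define $\xi_2(\gamma\oplus\iota_j)=\bar\gamma\oplus\iota_j$, where $\bar\gamma$ has the reversed word. The representation $\gamma\oplus\iota_j$ is unique except for increasing permutations, which are fixed. This map is an involution commuting with $\Delta$, so it is an automorphism of $W_2$.

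The map $\xi_1$ sends the first three permutations in (1) to symmetric images of $\alpha$, and the fourth is not in $W_1$. The map $\xi_2$ does the same for the first and third, and the second is not in $W_2$.

### 3.4 Completion of case (a)

Both classes are padded, so the lemmas apply to $f$ and to $f^{-1}$.

*Suppose $f$ is straight.* Choose a symmetry $g$ such that $g\circ f$ fixes $\alpha$. By Lemmas 5 and 6, $f$ extends unless $g\circ f$ satisfies (E). In that event, $x=f(\delta_n)$ is a symmetric image of $21\oplus\delta_{n-2}$. So $B$ contains $2143$ or $3412$, and $f^{-1}$ is straight by Lemma 7. For a suitable symmetry $g'$, Lemma 6 gives
$$g'(f^{-1}(1\oplus x))=1\oplus g'(\delta_n).$$
The right side has at most two runs, while $1\oplus x$ has three. This is impossible, so $f$ extends. The same argument applies if $f^{-1}$ is straight.

*Suppose both $f$ and $f^{-1}$ are bent.* Inversion fixes $\alpha$ and preserves paddedness. By Lemma 8 we may therefore assume that each of $A,B$ lies in $W_1$ or $W_2$.

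If $f(\alpha)\ne\delta_n\oplus1$, choose $i$ with $B\subseteq W_i$. Then $\xi_i\circ f$ is a straight isomorphism onto two levels of the class $\xi_i(B)$. No symmetric image of this class contains $2143$, so (E) cannot occur. Hence $\xi_i\circ f$ extends, and so does $f$. The same argument applies if $f^{-1}(\alpha)\ne\delta_n\oplus1$.

There remains the case $f(\alpha)=f^{-1}(\alpha)=\delta_n\oplus1$. Then $213\in A$. Transporting (2) by a symmetry shows that $f(\iota_{n-2}\oplus213)$ is $1\ominus(\delta_{n-1}\oplus1)$ or $(\delta_{n-1}\oplus1)\ominus1$. So $B$ contains $4213$ or $3241$, contradicting Lemma 7 for $f^{-1}$.

### 3.5 Completion of case (b)

Here $2143\in A$, so $f$ is straight by Lemma 7, and we may assume $f(\alpha)=\alpha$. It suffices to exclude (E).

Suppose (E) holds, and put
$$u=1\oplus\delta_{n-1},\qquad v=21\oplus\delta_{n-2},\qquad z=21\oplus\delta_{n-1}.$$
These lie in $A$ by sum-closure. We have $\Delta(1\oplus\delta_n)=\{u,\delta_n\}$ and $\Delta z=\{u,v\}$, so (E) gives $f(u)=u$.

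By (R2), the upper covers of $u$ with two runs are $1\oplus u$, $1\oplus\delta_n$ and $z$, so $f$ permutes these three. It fixes the first by $(*)$ and sends the second to $z$. Hence $f(z)=1\oplus\delta_n$ and $f(v)=\delta_n$. Now $(*)$ gives $f(1\oplus v)=1\oplus\delta_n=f(z)$, contradicting injectivity. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We may assume that $A$ is sum-closed. Let $f:U\to V$ be an isomorphism. Covering relations in $U$ and $V$ are covering relations in $S$. In each of $U,V$, any two elements have a common upper bound. It follows that
$$s=|f(x)|-|x|$$
does not depend on $x\in U$.

The set $U$ need not contain any monotone permutation. We work instead with permutations containing one long run.

### 4.1 Rays

Replace one entry of a permutation by an increasing interval of length $N$, or by a decreasing one, and let $N\to\infty$. The resulting sequence of *terms* is a *ray*. Two rays are identified if they have the same terms of all sufficiently large lengths.

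In a long term, call the unique longest run the *block* and the other entries *outer*. A long term determines all longer ones, so two rays with infinitely many common terms are equal. We use notation such as $u\oplus\iota\oplus v$ for the ray with terms $u\oplus\iota_N\oplus v$.

Write $R'\le R$ if every term of $R'$ is contained in a term of $R$. This holds exactly when $R'$ is obtained from $R$ by deleting outer entries, after which some remaining entries may join the block. Indeed, each term of $R'$ is obtained by keeping part of the block and a set of outer entries of $R$, and one such set occurs infinitely often. So $\le$ is a partial order, and a strictly smaller ray has fewer outer entries.

Let $\mathrm{Ray}(U)$ be the poset of rays whose terms eventually lie in $U$.

**Lemma 9.** *The map $f$ sends the sufficiently long terms of any ray in $\mathrm{Ray}(U)$ to the sufficiently long terms of a ray. Thus it induces an isomorphism $\mathrm{Ray}(U)\to\mathrm{Ray}(V)$.*

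*Proof.* Let the ray have $t$ outer entries. Its terms together contain at most $2^t$ patterns of each length. So the images of its long terms form a saturated chain $y_0<y_1<\cdots$ such that at most $2^t$ members of $V$ of each length lie below members of the chain.

Fix an occurrence of $y_0$ in $y_N$. Deleting an entry from a run disjoint from this occurrence gives a member of $V$. By (R1), $y_N$ has at most $2^t+|y_0|$ runs. By (R2), the number of runs is eventually constant, and each later step lengthens one run.

Suppose two runs grow without bound, and fix a late member $y_N$ of the chain. For $0\le i\le2^t$, lengthen these two runs of $y_N$ by $i$ and $2^t-i$. This gives $2^t+1$ distinct permutations of the same length between $y_N$ and a later member, a contradiction. So eventually only one run grows.

The same argument applies to $f^{-1}$, and the induced bijection preserves the order in both directions. ∎

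### 4.2 Recognising the corners

Consider the eight operators $E$ that send a permutation $y$ to one of the rays
$$\mu\oplus y,\qquad y\oplus\mu,\qquad \mu\ominus y,\qquad y\ominus\mu\qquad(\mu\in\{\iota,\delta\}).$$
Let $E_V$ be the set of rays in $\mathrm{Ray}(V)$ of the form $E(y)$ with $y\in B$. It is a down-set of $\mathrm{Ray}(V)$. Write $\mathrm{Left}(V)$ and $\mathrm{Right}(V)$ for the families given by $\iota\oplus y$ and $y\oplus\iota$, and similarly for $U$.

Call a subset of $\mathrm{Ray}(V)$ *spanning* if every member of $V$ is contained in a term of one of its rays. Define this in the same way for $U$. The property is preserved by $f$.

**Lemma 10.**

1. *For every spanning down-set $J$ of $\mathrm{Ray}(V)$, there is an operator $E$ with $E(y)\in J$ for all $y\in V$. In particular, $E_V$ is spanning and $E_V\subseteq J$.*
2. *$\mathrm{Left}(U)$ and $\mathrm{Right}(U)$ are minimal spanning down-sets of $\mathrm{Ray}(U)$.*

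*Proof.* (1) Let $y\in V$. One of $y\oplus y\oplus y$ and $y\ominus y\ominus y$ lies in $V$, so it occurs in a term of some $R\in J$. Lengthen the block by adding new entries at one end. The vertical strip occupied by the new entries splits at most one of the three copies of $y$, and so does the horizontal strip. Some copy is split by neither. This gives $E(y)\le R$ for some $E$, so $E(y)\in J$.

One operator works for all $y$. Otherwise, choose for each operator an element for which it fails. Every operator then fails for a common upper bound of these eight elements, a contradiction. Finally, $E_V\subseteq J$ because every member of $B$ lies below a member of $V$.

(2) The family $\mathrm{Left}(U)$ is spanning, and each of its members can be written as $\iota\oplus x$ with $x\in U$. Given such an $x$, any spanning down-set inside $\mathrm{Left}(U)$ has a ray $\iota\oplus x'$ with a term containing $21\oplus x$. This forces $x\le x'$, so the down-set contains $\iota\oplus x$. The proof for $\mathrm{Right}(U)$ is the mirror image. ∎

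By Lemma 10, $f(\mathrm{Left}(U))=E_V$ for an operator $E$ with $E(y)\in\mathrm{Ray}(V)$ for all $y\in V$. After applying a symmetry to $B$, either $E(y)=\iota\oplus y$ or $E(y)=\delta\oplus y$.

Suppose $E(y)=\delta\oplus y$. Choose a nonempty $x\in U$ not beginning with $1$. Then
$$\iota\oplus x\ <\ \iota\oplus21\oplus x\ <\ \iota\oplus213\oplus x,$$
and every term of the third ray covers a term of the first. The images are $\delta\oplus y_0$, $\delta\oplus y_1$ and $\delta\oplus y_2$, with $|y_0|<|y_1|<|y_2|$. So for large $N$, the permutation $\delta_N\oplus y_2$ covers $\delta_{N'}\oplus y_0$, where
$$N'=N+|y_2|-|y_0|-1>N.$$
But $\delta_N\oplus y_2$ has no decreasing subsequence longer than $N$. This contradiction proves $f(\mathrm{Left}(U))=\mathrm{Left}(V)$.

By the mirror argument, $f(\mathrm{Right}(U))$ is the family given by one of $\iota\oplus y$, $y\oplus\iota$, $\delta\ominus y$ and $y\ominus\delta$. The rays $\iota\oplus x$ and $x\oplus\iota$ have the upper bound $x\oplus\iota\oplus x$, so the blocks of their images have the same direction. Since $\mathrm{Right}(U)\ne\mathrm{Left}(U)$, we obtain $f(\mathrm{Right}(U))=\mathrm{Right}(V)$. Again, this family contains $y\oplus\iota$ for all $y\in V$.

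### 4.3 Constructing the extension

Among all rays, $u\oplus\iota\oplus v$ is the least upper bound of $u\oplus\iota$ and $\iota\oplus v$. To see this, absorb the trailing fixed points of $u$ and the leading fixed points of $v$ into the block. Any upper bound then has a copy of $u$ southwest of its block and a copy of $v$ northeast of it.

Least upper bounds are preserved by $f$, and any ray between two members of $\mathrm{Ray}(V)$ belongs to $\mathrm{Ray}(V)$. So for $u\oplus\iota,\ \iota\oplus v\in\mathrm{Ray}(U)$,
$$f(u\oplus\iota)=u'\oplus\iota,\quad f(\iota\oplus v)=\iota\oplus v'\quad\Longrightarrow\quad f(u\oplus\iota\oplus v)=u'\oplus\iota\oplus v'.\tag{3}$$
Here $u'$ and $v'$ can be any members of $V$, so $B$ is sum-closed. It contains $21$, because it has more than one ray. The situation is now symmetric in $A$ and $B$, and we may assume $s\ge0$.

Let $A^\circ$ consist of the empty permutation and the members of $A$ that do not end with their maximum. Define $B^\circ$ likewise. Fix $v$ and $v'$ without leading fixed points such that $f(\iota\oplus v)=\iota\oplus v'$.

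The rays $\pi\oplus\iota\oplus v$ with $\pi\in A^\circ$ form a poset isomorphic to $A^\circ$. They are exactly the rays lying between $\iota\oplus v$ and $u\oplus\iota\oplus v$ for some $u\oplus\iota\in\mathrm{Right}(U)$. The same description holds in $B$. By (3), there is therefore an isomorphism $F:A^\circ\to B^\circ$ with
$$f(\pi\oplus\iota\oplus v)=F(\pi)\oplus\iota\oplus v'.$$

A nonempty $\pi\in A^\circ$ has height $|\pi|-1$ in $A^\circ$. Indeed, $1\notin A^\circ$, and deleting entries other than the last and the greatest leads down to $21$ within $A^\circ$. The same holds in $B^\circ$, so $F$ preserves length.

Extend $F$ to a length-preserving bijection $A\to B$ by $F(\pi\oplus\iota_j)=F(\pi)\oplus\iota_j$. For every $\pi\in A$ and all large $N$,
$$f(\pi\oplus\iota_N\oplus v)=F(\pi)\oplus\iota_{N+c}\oplus v',$$
where $c=|v|+s-|v'|$ does not depend on $\pi$. By (C), $F$ is an isomorphism $A\to B$. Comparing with (3) also gives
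$$f(x\oplus\iota_N)=F(x)\oplus\iota_{N+s}\qquad\text{for each $x\in U$ and all large $N$.}\tag{4}$$

### 4.4 The extension agrees with $f$

Put $h(x)=F(x)\oplus\iota_s$. Let $e$ be the mirror image of depth, defined by removing trailing fixed points. Then $h(x\oplus1)=h(x)\oplus1$ and $e(h(x))=e(x)$, and the mirror image of Lemma 4 holds for $e$.

Call $x\in U$ *bad* if $f(x)\ne h(x)$. Suppose bad elements exist, and choose one that minimises $k=\min\{e(x),e(f(x))\}$.

*Case $e(x)=k$.* By (4), there is a largest $j$ such that $x_1=x\oplus\iota_j$ is bad. Then $f(x_1)$ is a lower cover of $f(x_1\oplus1)=h(x_1)\oplus1$ different from $h(x_1)$. So $e(f(x_1))<k$, a contradiction.

*Case $e(y)=k$, where $y=f(x)$.* The ray $y\oplus\iota$ is the image of a member of $\mathrm{Right}(U)$. So by (4), there is a largest $j$ such that $x_1=f^{-1}(y\oplus\iota_j)$ is bad. Its upper cover $x_2=f^{-1}(y\oplus\iota_{j+1})$ is not bad, so $e(x_2)=k$. If $x_2=x_1\oplus1$, then $h(x_1)\oplus1=y\oplus\iota_{j+1}$ and $x_1$ is not bad. Hence $x_2\ne x_1\oplus1$, and so $e(x_1)<k$, again a contradiction.

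Thus $f=h$ on $U$. For $y\in V$, the permutation $y\oplus21\in V$ does not end with its maximum. This forces $s=0$, so $f=F|_U$. ∎

## 5. Proof of Corollary 3

Every permutation is sum-indecomposable or skew-indecomposable, so $A$ is sum-closed or skew-closed. In parts 1 and 2, Theorems 1 and 2 give an isomorphism of classes whose domain lies in $A$ and includes all members of $A$ of length at most five. After applying symmetries, which preserve the form of $A$, it is a restriction of some $f^{(i)}$.

The class $A$ contains both $2143$ and $1324$, or both $3412$ and $4231$. This excludes $i\ge3$.

If $A=\mathrm{Av}(\beta)$ with $\beta$ non-monotone of length three, then $A$ omits $2413$ and $3142$, so $f^{(2)}$ acts on it as the identity. In every other case $A$ contains $23514$ or $41532$. Indeed, the first avoids $321$, the second avoids $123$, and their sets of patterns of length four,
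$$\{1243,2314,2341,2413\}\quad\text{and}\quad\{1432,3142,3421,4132\},$$
are disjoint. Neither permutation is a generator of $A^{(2)}$, a proper sum or a proper skew sum, so neither lies in $A^{(2)}$. This excludes $i=2$ and proves parts 1 and 2.

For part 3, the convex image is an up-set of the class $B$ that it generates. As in Section 4, the isomorphism shifts lengths by a constant. A nonempty up-set of $S$ has at least $(k-c)!$ members of each large length $k$, for some constant $c$. Every class other than $S$ grows at most exponentially, by the Marcus–Tardos theorem [6]. So $B=S$, and part 2 applies. ∎

## 6. The hypotheses are needed

Let $X$, $Y$ and $Z$ be the classes generated by all permutations of the forms $\iota_j\oplus321$, $\iota_j\oplus231$ and $12\ominus\iota_j$ respectively. For $k\ge3$,
$$\begin{aligned}X_k&=\{\iota_k,\ \iota_{k-2}\oplus21,\ \iota_{k-3}\oplus321\},\\ Y_k&=\{\iota_k,\ \iota_{k-2}\oplus21,\ \iota_{k-3}\oplus231\},\\ Z_k&=\{\iota_k,\ 1\ominus\iota_{k-1},\ 12\ominus\iota_{k-2}\}.\end{aligned}$$
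Both $X$ and $Y$ have a free corner at all lengths. The set $X_3$ has two monotone members, while $Y_3$ and $Z_3$ have one each. So none of the following isomorphisms extends.

- **One free corner is not enough in Theorem 1(a).** Matching the lists in order gives $X_{[n,m]}\cong Z_{[n,m]}$ whenever $3\le n<m\le\infty$.
- **The levels must be consecutive.** The same matching gives $X_n\cup X_m\cong Y_n\cup Y_m$ whenever $n\ge3$ and $m\ge n+2$.
- **Free corners are not enough in Theorem 2.** The up-sets $\{\iota_j\oplus321\}$ of $X$ and $\{\iota_j\oplus231\}$ of $Y$ are isomorphic chains.

Theorem 2 also fails for the class of increasing permutations, because of the shift $\iota_k\mapsto\iota_{k+1}$.

Finally, containing all short permutations is no substitute for a free corner. Fix $k\ge5$, let $C$ be the sum closure of all permutations of length at most $k$, and put
$$D=\{\pi\ominus\tau:\pi\in C,\ |\tau|\le2\}.$$
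In a member of $D$ of length at least $k+3$, the factor $\pi$ is sum-decomposable, so it is the first skew component. Exchanging $\pi\ominus12$ with $\pi\ominus21$ and fixing everything else is therefore an automorphism of $D_{[k+3,\infty]}$. It is not the identity, but it fixes $\iota_k\oplus231$, which no nontrivial symmetry fixes. So it is not the restriction of a symmetry. Since $S_5\subseteq D$, Theorem A shows that it does not extend.
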